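\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Qpb}{\overline{\mathbf{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tm}{\widetilde{\mathfrak{m}}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\rhob}{\overline{\rho}}
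\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{A short proof of torsion local-global compatibility at $\ell=p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hevesi's local-global compatibility theorem at $\ell=p$ for the Galois representations attached to torsion classes for $\GL_n$ over a CM field, and we weaken its hypothesis on the $p$-adic places.

The main new step replaces the inductive degree shifting argument by a single cup product. The resulting boundary class dies in a covering on which middle degree cohomology injects, and this forces a congruence with cusp forms.
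\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be an imaginary CM field with maximal totally real subfield $F^+$. The Galois representations attached to the cohomology of $\GL_n$ over $F$ were constructed in \cite{HLTT} and \cite{Sch} by $p$-adic approximation, which gives no control of their $p$-adic Hodge theory. A method for recovering this information was introduced in \cite{ACC} and much strengthened by Caraiani--Newton \cite{CN}. Hevesi \cite{Hev} extended it to arbitrary level at $p$, together with the action of the Bernstein centre. The purpose of this article is to give a short proof of Hevesi's two main results. The first concerns characteristic $0$.

\begin{Th}\label{ThA}
Let $t:\Qpb\cong\mathbf{C}$, and let $\pi$ be a regular algebraic cuspidal automorphic representation of $\GL_n(\A_F)$ of weight $\lambda$. Suppose that $\overline{r_t(\pi)}$ is irreducible and decomposed generic. Then, for each $v\mid p$, the representation $r=r_t(\pi)|_{G_{F_v}}$ is de Rham with $\iota$-Hodge--Tate weights $\lambda_{t\iota,i}+n-i$ $(1\le i\le n)$, and
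\[
\WD(r)^{ss}\cong \rec^T(t^{-1}\pi_v)^{ss},\qquad \WD(r)^{F\text{-}ss}\preceq \rec^T(t^{-1}\pi_v).
\]
\end{Th}

\begin{Rem}
The Fontaine--Laffaille and ordinary cases go back to \cite{ACC}, the de Rham property to A'Campo \cite{AC}, and the crystalline case, including torsion, to \cite{CN}. Recently A'Campo--Hevesi--Thorne--Whitmore \cite{ACHTW} removed the residual hypotheses from Theorem~\ref{ThA}. They add to the degree shifting method a quantitative vanishing theorem, potentially semistable pseudodeformation rings and an induction on $n$. For torsion classes they obtain a statement up to bounded torsion for an auxiliary Hecke operator, rather than up to a nilpotent ideal. We make no attempt to remove the residual hypotheses here.
\end{Rem}

Theorem~\ref{ThA} follows from an integral statement, of the kind conjectured by Gee--Newton \cite{GN}. Let $n\geq 2$, and let $T=T^c$ be a finite set of finite places of $F$, containing those above $p$, such that:
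\begin{itemize}
\item[(T)] if $w\notin T$ has residue characteristic $l$, then either $l$ is unramified in $F$ and $T$ has no place above $l$, or $l$ splits in an imaginary quadratic subfield of $F$.
\end{itemize}
Let $K$ be a good subgroup with $K_w=\GL_n(\cO_{F_w})$ for $w\notin T$ and for $w\mid p$. For each $w\mid p$ fix a dominant weight $\lambda_w$, a Weil--Deligne inertial type $\tau_w$ and a $K_w$-stable lattice $\sigma(\tau_w)^\circ$ in the corresponding Schneider--Zink type. Put $\cV_w=\cV_{\lambda_w}\otimes\sigma(\tau_w)^{\circ,\vee}$ and $\cV_{\lambda,\tau}=\bigotimes_{w\mid p}\cV_w$. Let $\fz_w^\circ$ be the ring of those elements of the Bernstein centre $\fz_{\Omega_w}$ of the block of $\tau_w$ whose Hecke operator preserves $\cV_w$ (see \S\ref{secdata}). Let $A$ be the localisation, at a maximal ideal $\m$ with residue field $k$, of the image of
\[
\T^T\otimes\bigotimes_{w\mid p}\fz_w^\circ\longrightarrow \End_{D(\cO)}\bigl(R\Gamma(X_K,\cV_{\lambda,\tau})\bigr).
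\]
For $v\mid p$ we have the framed deformation ring $R_v^\square$ of $\rhob_\m|_{G_{F_v}}$, its potentially semistable quotient $R_v=R^{\lambda_v,\preceq\tau_v}$, and the map $\eta:\fz_{\Omega_v}\to R_v[1/p]$ which interpolates the local Langlands correspondence. These are recalled in \S\ref{secdef}.

\begin{Th}\label{ThB}
Suppose that $p$ splits in an imaginary quadratic subfield of $F$, and let $\bar v\mid p$ be a place of $F^+$. Assume that
\begin{enumerate}
\item $[F^+_{\bar v}:\Q_p]\leq\frac12[F^+:\Q]$;
\item $\m$ is non-Eisenstein and $\rhob_\m$ is decomposed generic.
\end{enumerate}
Then there are an ideal $I\subset A$ with $I^N=0$, where $N$ depends only on $n$ and $[F^+:\Q]$, and a continuous lift $\rho_\m:G_{F,T}\to\GL_n(A/I)$ of $\rhob_\m$ with the following properties. For $w\notin T$, the characteristic polynomial of $\rho_\m(\Frob_w)$ is $P_w(X)$. For both places $v\mid\bar v$, the map $R_v^\square\to A/I$ defined by $\rho_\m$ factors through $R_v$, and it sends $\eta(z)$ to the Hecke operator $z$ whenever $z\in\fz_v^\circ$ and $\eta(z)\in R_v$.
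\end{Th}

\begin{Rem}
This contains the main theorem of \cite{Hev} (Theorem 1.4 of its introduction). There, in place of (1), one needs a second place $\bar v'\mid p$ such that the $p$-adic places other than $\bar v$ and $\bar v'$ have total degree at least $\frac12[F^+:\Q]$. The possibility of relaxing this to (1) is raised in the last section of \cite{Hev}, following a suggestion of Newton.
\end{Rem}

We now describe the proof. As in \cite{ACC}, we realise the cohomology of $X_K$ in the boundary of the locally symmetric space $\tX$ of $U(n,n)$, whose middle degree is $d=n^2[F^+:\Q]$. A class of degree $q<d$ modulo $\varpi^m$ gives a boundary class of degree $q$. We multiply it by $d-q$ classes of degree one that come from a congruence covering $\tX'\to\tX$ at the $p$-adic places other than $\bar v$. We then use the vanishing theorem of Caraiani--Scholze \cite{CS} three times. First, the product extends to a class $x$ on $\tX$. Second, $x$ is determined by its pullback to $\tX'$. Third, that pullback vanishes on the boundary, so it comes from compactly supported cohomology and therefore lifts to characteristic $0$. This replaces the induction on $q$ and the comparison of spectral sequences in \cite[\S4.2]{CN}, which \cite{Hev} uses. It loses no nilpotent ideal.

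Three further changes shorten the rest of the argument.
\begin{itemize}
\item At $\bar v$ we use one explicit formula for Hecke operators and one open subset of the boundary. No Hida theory, completed cohomology or Bruhat filtration is needed.
\item A cyclotomic twist puts a gap between the two halves of the Hodge--Tate weights. The ordinary part of a local component can then be read off from the geometric lemma, monodromy included. This replaces the theory of $Q$-ordinary representations and the use of Tadi\'c's classification in \cite{Hev}.
\item We allow arbitrary lattices as coefficients. The statement to be proved is then stable under duality, so no dual degree shifting is needed.
\end{itemize}

Several ideas are taken from earlier work. The use of $P$-ordinary forms at $\bar v$ is due to \cite{CN}, as is the use of deep level at the other $p$-adic places (suggested by Scholze; see also \cite{AC}). So is the extraction of an $n$-dimensional local lift after a twist, of which Lemma~\ref{Lextract} is a compact version. Lemma~\ref{Lcusp} is a variant of the ``CTG weights'' of \cite{ACC}, and Lemma~\ref{Lhecke} is the calculus of positive elements of Bushnell--Kutzko \cite{BK}. The comparison of Newton and Hodge polygons in Proposition~\ref{Pord} follows \cite{Ger}, \cite{CN} and \cite{Hev}. No result of \cite{Hev}, \cite{CN} or \cite{ACHTW} is used in the proofs.

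Section~\ref{secprelim} recalls the global results that we quote. Section~\ref{secord} contains the local representation theory. Section~\ref{secdef} reduces compatibility to the existence of lifts. In Section~\ref{secproof} we construct the lifts and prove both theorems.

\section*{Notation and Conventions}

The coefficient field $E\subset\Qpb$ is a large finite extension of $\Q_p$, with ring of integers $\cO$, uniformiser $\varpi$ and residue field $k$. We normalise $\val(p)=1$. Frobenius elements are geometric, and $\Art$ sends uniformisers to them. The cyclotomic character $\epsilon$ has Hodge--Tate weight $-1$. For a representation $\pi$ of $\GL_r$ over a local field, $\rec^T(\pi)=\rec(\pi\otimes|\det|^{(1-r)/2})$. We write $V_\lambda$ for the algebraic representation of highest weight $\lambda$, and $\cV_\lambda$ for its usual lattice. A local Galois representation of dimension $r$ has \emph{weight} $\lambda$ if it is de Rham with $\iota$-Hodge--Tate weights $\lambda_{\iota,i}+r-i$.

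For Weil--Deligne representations, or inertial types, $(r_1,N_1)\preceq(r_2,N_2)$ means that $r_1$ and $r_2$ agree on inertia and that, on each isotypic component for inertia, $\operatorname{rank}N_1^i\le\operatorname{rank}N_2^i$ for all $i$.

A residual representation of $G_F$ is \emph{decomposed generic} if there is a prime $\ell\ne p$, totally split in $F$, such that at each $w\mid\ell$ the representation is unramified and the eigenvalues $\alpha_i$ of $\Frob_w$ satisfy $\alpha_i/\alpha_j\neq\ell$ for $i\ne j$. A \emph{good} subgroup is a neat open subgroup $\prod K_w$ of the group of integral adelic points. A \emph{point} of an $\cO$-algebra is an $\cO$-algebra map to $\Qpb$.

Until the proof of Theorem~\ref{ThA}, we assume that $p$ splits in an imaginary quadratic subfield of $F$. We fix $\bar v$ satisfying hypothesis (1) of Theorem~\ref{ThB} and a place $v\mid\bar v$, and we put $L=F_v$. We also fix $\gamma\in W_L$ with image $\Art_L(p)$ in $W_L^{ab}$.

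\section{Preliminaries}\label{secprelim}

\subsection{The quasi-split unitary group}
Let $\tG$ be the group $U(n,n)$ over $\cO_{F^+}$, as in \cite[\S2.2]{ACC}. Let $P=G\ltimes U$ be its Siegel parabolic and $\overline P=G\ltimes\Ub$ the opposite parabolic. The lower right block identifies $G$ with $\operatorname{Res}_{\cO_F/\cO_{F^+}}\GL_n$. The locally symmetric spaces $X_K$ of $G$ and $\tX_{\tK}$ of $\tG$ are orientable manifolds of dimensions $d-1$ and $2d$, where $d=n^2[F^+:\Q]$.

For each $p$-adic place $\bar w$ of $F^+$ choose $w\mid\bar w$, taking $v$ above $\bar v$. This identifies $\tG(F^+_{\bar w})$ with $\GL_{2n}(F_w)$ and $P$ with the block upper triangular matrices. The factor $\GL_n(F_w)$ of $G$ is the lower right block, and $\GL_n(F_{w^c})$ is identified with the upper left block by an inverse transpose. Thus a weight $\lambda$ of $G$ becomes
\begin{equation}\label{eqweight}
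\widetilde\lambda_\iota=(-\lambda_{\iota c,n},\dots,-\lambda_{\iota c,1},\lambda_{\iota,1},\dots,\lambda_{\iota,n})\qquad(\iota:F_w\hookrightarrow E).
\end{equation}

\subsection{Coefficient systems and Hecke operators}\label{sechecke}
Let $\mathbf G$ be $G$ or $\tG$, with symmetric space $X^{\mathbf G}$. Let $K$ be a good subgroup, and let $\cW$ be a finitely generated $\cO$-module with a continuous action of $K_p$. Write $C^\bullet$ for Alexander--Spanier cochains. Cohomology with coefficients in $\cW$ is computed by the complex of functions
\[
f:\mathbf G(\A_{F^+}^\infty)\to C^\bullet(X^{\mathbf G},\cW),\qquad f(\beta g\kappa)=\beta\kappa^{-1}f(g)\quad(\beta\in\mathbf G(F^+),\ \kappa\in K).
\]
The same description applies to the Borel--Serre compactification, its boundary and its strata. For $H^*_c$ we require the support of $f$ to have compact image in the quotient.

Let $\phi:\mathbf G(F^+_{\bar w})\to\End(\cW)$ be compactly supported, with $\phi(\kappa h\kappa')=\kappa\phi(h)\kappa'$ for $\kappa,\kappa'\in K_{\bar w}$ and with values commuting with the other factors of $K$. It acts by
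\begin{equation}\label{eqhecke}
(\phi f)(g)=\sum_{h\in\mathbf G(F^+_{\bar w})/K_{\bar w}}\phi(h)f(gh).
\end{equation}
This is the usual action by correspondences. It commutes with the long exact sequences for the boundary and for reduction modulo $\varpi^m$. It also commutes with Hochschild--Serre spectral sequences for changes of level away from $\bar w$, and with cup product by classes coming from the group cohomology of the other factors of $K$. Its adjoint under Poincar\'e duality is $\phi^\vee(h)={}^t\phi(h^{-1})$.

Let $\T^T$ and $\widetilde\T^T$ be the spherical Hecke algebras over $\cO$ of $G$ and $\tG$ away from $T$. If $\Sigma$ is a set of rational primes, we write $\T^\Sigma$, $G_{F,\Sigma}$, and so on, for the set of all places above $\Sigma$. For an unramified place $w$, let
\[
P_w(X)=\sum_{i=0}^n(-1)^iq_w^{i(i-1)/2}T_{w,i}X^{n-i},
\]
and let $\widetilde P_w(X)$ be the corresponding polynomial of degree $2n$ for $\tG$ \cite[\S2.2]{ACC}.

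Let $B$ be a $\T^T$-algebra. We call a continuous $\rho:G_{F,T}\to\GL_n(B)$ \emph{associated} if $\rho(\Frob_w)$ has characteristic polynomial $P_w$ for all $w\notin T$. A maximal ideal $\m$ is \emph{non-Eisenstein} if its residue field carries an absolutely irreducible associated representation $\rhob_\m$. For any $\rho$ put
\[
\rho'=\rho^{c,\vee}\otimes\epsilon^{1-2n}.
\]
The unnormalised Satake transform $\mathcal S:\widetilde\T^\Sigma\to\T^\Sigma$ is $\mathcal S(\phi)(h)=\int_U\phi(hu)\,du$. If $\rho$ is associated, then $\mathcal S(\widetilde P_w)$ is the characteristic polynomial of $\Frob_w$ on $\rho\oplus\rho'$ \cite[Proposition-Definition 5.3]{NT}.

\subsection{Automorphic Galois representations}
We use the following three results. In them $\Sigma$ is a finite set of primes containing $p$ and the primes ramified in $F$, and levels are hyperspecial outside $T$ or $\Sigma$.

\begin{Th}\label{ThGL}
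Let $\m\subset\T^T$ be non-Eisenstein, where $T$ satisfies \textnormal{(T)}.
\begin{enumerate}
\item \textnormal{(\cite{Sch}, \cite[Theorem 2.3.7]{ACC})} There is an integer $N_0$, depending only on $n$ and $[F:\Q]$, with the following property. If $H^*(X_K,\cV_\lambda)_\m\neq0$, then there is an ideal $\mathfrak b\subset\T^T$ such that $\mathfrak b^{N_0}$ kills $H^*(X_K,\cV_\lambda)_\m$ and $\T^T/\mathfrak b$ is a local ring, finite over $\cO$, carrying an associated lift of $\rhob_\m$.
\item \textnormal{(\cite[Theorem 4.2]{NT})} For every $K_p$-module $\cW$ of finite length, the map $H_c^*(X_K,\cW)_\m\to H^*(X_K,\cW)_\m$ is an isomorphism.
\end{enumerate}
\end{Th}

\begin{Th}[{\cite[Theorem 1.1]{CS}}]\label{ThCS}
Let $\m\subset\T^\Sigma$ be non-Eisenstein, let $\tm=\mathcal S^{-1}(\m)$, and suppose that $\rhob_\m\oplus\rhob_\m'$ is decomposed generic. Then, for every $\tK_p$-module $\cW$ of finite length,
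\[
H^i(\tX_{\tK},\cW)_{\tm}=0\quad(i<d),\qquad H^i_c(\tX_{\tK},\cW)_{\tm}=0\quad(i>d).
\]
\end{Th}

The remaining hypotheses of \cite{CS} hold, since the residual representation has length two and hypothesis (1) of Theorem~\ref{ThB} forces $F^+\neq\Q$. The theorem is stated there for trivial coefficients. The general case follows by passing to a Sylow pro-$p$ subgroup of $\tK_p$, over which $\cW$ is a successive extension of copies of $k$.

\begin{Th}[{\cite[Theorem 2.3.3]{ACC}}]\label{ThU}
Let $\widetilde\pi$ be a cuspidal automorphic representation of $\tG(\A_{F^+})$, unramified outside $\Sigma$, which contributes to cohomology with coefficients in $V_{\widetilde\lambda}$. View its finite part over $\Qpb$. There is a continuous $\widetilde r:G_{F,\Sigma}\to\GL_{2n}(\Qpb)$ whose Frobenius characteristic polynomials are the values of the $\widetilde P_w$ on $\widetilde\pi$, such that $\widetilde r|_{G_L}$ has weight $\widetilde\lambda_{\bar v}$ and $\WD(\widetilde r|_{G_L})^{F\text{-}ss}\cong\rec^T(\widetilde\pi_{\bar v})$.
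\end{Th}

\section{Ordinary parts}\label{secord}

\subsection{Local data}\label{secdata}
Put $M=\GL_n(F_v)\times\GL_n(F_{v^c})\subset\GL_{2n}(L)$, and let $M_0$ be its group of integral points. Let $\fz$ be the Bernstein centre of $\GL_n(L)$ over $E$. It acts on smooth representations of $M$ through the first factor.

Let $S$ be a finite-dimensional smooth $E$-representation of $M_0$. The functor $\Pi\mapsto(S\otimes\Pi)^{M_0}$ is represented by $\text{c-Ind}_{M_0}^MS^\vee$. Hence each $z\in\fz$ determines a unique compactly supported, $M_0$-bi-equivariant function $\phi_z:M\to\End(S)$ such that
\[
\sum_{h\in M/M_0}\phi_z(h)\otimes h=1\otimes z\qquad\text{on }(S\otimes\Pi)^{M_0}
\]
for all smooth $\Pi$. The map $z\mapsto\phi_z$ turns products into convolutions, and $\phi_z$ is supported on $\GL_n(F_v)\times\GL_n(\cO_{F_{v^c}})$.

Let $\lambda=(\lambda_v,\lambda_{v^c})$ be dominant, $V=V_\lambda$, and $\cV\subset V\otimes S$ an $M_0$-stable lattice. We say that $z$ \emph{preserves} $\cV$ if $V(h)\otimes\phi_z(h)$ does so for all $h\in M$. In that case $z$ acts on cohomology with coefficients in $\cV$ by \eqref{eqhecke}. The ring $\fz_w^\circ$ of the introduction is defined in the same way from $\GL_n(F_w)$ and $\cV_w$. Transposing, it is the ring of elements of $\fz_{\Omega_w}$ that preserve the compact induction of $\cV_w^\vee$, as in \cite{Hev}.

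Let $h_p=\operatorname{diag}(1_n,p1_n)$, the central element $p$ of $\GL_n(F_v)$. It acts on $V$ by $p^{|\lambda|}$, where $|\lambda|=\sum_{\iota:L\hookrightarrow E}\sum_i\lambda_{\iota,i}$. Put
\[
z_0=p^{-|\lambda|}h_p\in\fz^\times .
\]
Both $z_0$ and $z_0^{-1}$ preserve every $\cV$.

\begin{Def}
A \emph{datum} is a tuple $(\lambda,S,\cV,Z)$, where $\lambda,S,\cV$ are as above and $Z\subset\fz$ is an $\cO$-subalgebra that contains $z_0^{\pm1}$ and whose elements preserve $\cV$.

Let $r:G_L\to\GL_n(\Qpb)$ be continuous and let $x$ be a point of $Z$. The pair $(r,x)$ is \emph{compatible} if $r$ has weight $\lambda_v$ and the irreducible representation $\pi$ with $\rec^T(\pi)=\WD(r)^{F\text{-}ss}$ satisfies two conditions: $(S\otimes\pi)^{\GL_n(\cO_L)}\ne0$, and $Z$ acts on $\pi$ through $x$.
\end{Def}

For the rest of this section we fix a datum such that
\begin{equation}\label{eqgap}
\lambda_{\iota,1}+\lambda_{\iota c,1}\le-1\qquad\text{for all }\iota:L\hookrightarrow E.
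\end{equation}

\subsection{Hecke operators for the unitary group}\label{secW}
By \eqref{eqgap}, the weight $\widetilde\lambda$ of \eqref{eqweight} is dominant. Let $\tV$ be the corresponding representation of $\GL_{2n}(L)$. As an $M$-representation it is $\bigoplus_{i\ge0}\tV_i$, where $h_p$ acts on $\tV_i$ by $p^{|\lambda|+i}$ and $\tV_0=V$. Choose $M_0$-stable lattices $W_i\subset\tV_i\otimes S$ with $W_0=\cV$, and put $W=\bigoplus W_i$.

Fix $m\geq1$, and let $a$ be a positive integer divisible by a large power of $p$. Let $J\subset\GL_{2n}(\cO_L)$ be the group of matrices that are block diagonal modulo $a$. Then $J=\Ub_aM_0U_a$, where $\Ub_a$ and $U_a$ are the principal congruence subgroups of level $a$ in $\Ub(L)$ and $U(L)$. We inflate $S$ to $J$, with $\Ub_a$ and $U_a$ acting trivially. By continuity, if the power of $p$ is large enough, then $W$ is $J$-stable and $\Ub_a$ and $U_a$ act trivially on $W/\varpi^m$. In particular, $\cV/\varpi^m$ is a direct summand of the $J$-module $W/\varpi^m$.

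Let $M^+\subset M$ be the monoid of pairs $(h_1,h_2)$ with $h_1\in M_n(\cO_L)$ and $h_2\in\GL_n(\cO_{F_{v^c}})$. For $h\in M^+$ we have $h\Ub_ah^{-1}\subset\Ub_a$ and $h^{-1}U_ah\subset U_a$. Let $Z^+\subset Z$ be the subalgebra of those $z$ such that $\phi_z$ is supported on $M^+$ and all the maps $\tV(h)\otimes\phi_z(h)$ preserve $W$.

For a smooth representation $\widetilde\pi$ of $\GL_{2n}(L)$, put
\[
\Pi(\widetilde\pi)=\widetilde\pi_{\Ub}\otimes\delta_{\overline P}^{-1},
\]
a twist of the unnormalised Jacquet module.

\begin{Lemma}\label{Lhecke}\leavevmode
\begin{enumerate}
\item We have $z_0\in Z^+$ and $Z=Z^+[z_0^{-1}]$.
\item For $z\in Z^+$, the formula
\begin{equation}\label{eqztilde}
(\widetilde zf)(g)=\sum_{h\in M^+/M_0}\ \sum_{u\in\Ub_a/h\Ub_ah^{-1}}\bigl(\tV(uh)\otimes\phi_z(h)\bigr)f(guh)
\end{equation}
defines a Hecke operator at level $J$ with coefficients in $W$.
\item For smooth $\widetilde\pi$, the corresponding operators $\widetilde z=\sum_{h,u}\phi_z(h)\otimes uh$ make $(S\otimes\widetilde\pi)^J$ a $Z^+$-module. The projection $(S\otimes\widetilde\pi)^J\to(S\otimes\Pi(\widetilde\pi))^{M_0}$ is $Z^+$-linear, and each vector in its kernel is killed by a power of $\widetilde z_0$.
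\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $z\in Z$. The function $\phi_{z_0^jz}$ is supported on $h_p^j\cdot\operatorname{supp}\phi_z$, which lies in $M^+$ for large $j$. On $\tV_i\otimes S$ we have
\[
\tV(h_p^jh)\otimes\phi_{z_0^jz}(h_p^jh)=p^{ij}\,\tV(h)\otimes\phi_z(h).
\]
For $i=0$ this preserves $W_0$ by assumption. For $i>0$ it preserves $W_i$ once $j$ is large, since only finitely many double cosets $M_0hM_0$ occur. For $z=1$ we may take $j=1$.

(2) Let $h\in M^+$. Uniqueness of the decomposition in $\Ub MU$ gives
\[
J\cap hJh^{-1}=h\Ub_ah^{-1}\cdot(M_0\cap hM_0h^{-1})\cdot U_a .
\]
As $S$ sees only the middle factor, $\phi_z(h)S(h^{-1}\kappa h)=S(\kappa)\phi_z(h)$ for $\kappa$ in this group. So there is a $J$-bi-equivariant function on $JhJ$ with value $\tV(h)\otimes\phi_z(h)$ at $h$. Moreover, $JhJ=\Ub_aM_0hJ$ is the disjoint union of the cosets $uh'J$, for $h'\in M_0hM_0/M_0$ and $u\in\Ub_a/h'\Ub_ah'^{-1}$. Summing these functions over $M_0\backslash M^+/M_0$ turns \eqref{eqhecke} into \eqref{eqztilde}.

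(3) The rule $h*y=\sum_{u\in\Ub_a/h\Ub_ah^{-1}}uhy$ is an action of the monoid $M^+$ on $\widetilde\pi^{\Ub_a}$, and $\widetilde z=\sum_h\phi_z(h)\otimes(h*)$. This gives the module structure. The projection to $\Pi(\widetilde\pi)$ carries $h*$ to $h$, because $[\Ub_a:h\Ub_ah^{-1}]=\delta_{\overline P}(h)^{-1}$. Finally, if $y$ maps to zero, then its average over the group $h_p^{-j}\Ub_ah_p^j$ vanishes for large $j$. This says that $h_p^j*y=0$.
\end{proof}

\subsection{Ordinary parts in characteristic $0$}

\begin{Prop}\label{Pord}
Let $\widetilde\pi$ be an irreducible smooth $\Qpb$-representation of $\GL_{2n}(L)$. Let $\widetilde r:G_L\to\GL_{2n}(\Qpb)$ have weight $\widetilde\lambda$, with $\WD(\widetilde r)^{F\text{-}ss}\cong\rec^T(\widetilde\pi)$. Let $O\subset(S\otimes\widetilde\pi)^J$ be the sum of the generalised eigenspaces of $\widetilde z_0$ whose eigenvalues are $p$-adic units, and suppose that $O\neq0$.

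Then $Z$ acts on $O$ through a point $x$, and $\widetilde r$ has an $n$-dimensional subrepresentation $r$ such that $(r,x)$ is compatible and $\det r(\gamma)=x(z_0)$.
\end{Prop}

\begin{proof}
The \emph{slopes} of a Weil--Deligne representation will be the valuations of the eigenvalues of $\gamma$. For a de Rham representation these are $[L:\Q_p]$ times the slopes of $\varphi$. An irreducible representation of $W_L$ has a single slope. Applying the monodromy operator, or twisting by $|\cdot|$, lowers slopes by $[L:\Q_p]$.

Let $s_1\le\dots\le s_{2n}$ be the slopes of $\WD(\widetilde r)$. Let $\mu_i$ be the sum over $\iota$ of the $i$th smallest $\iota$-Hodge--Tate weight of $\widetilde r$. Weak admissibility \cite{Fon} and \eqref{eqgap} give
\begin{equation}\label{eqNH}
s_1+\dots+s_i\geq\mu_1+\dots+\mu_i\quad\text{for all }i,\qquad\quad\mu_{n+1}-\mu_n\ge2[L:\Q_p].
\end{equation}

Consider an irreducible subquotient of $\Pi=\Pi(\widetilde\pi)$. Write it as $\pi'\otimes\pi$, with $\pi'$ on the upper block and $\pi$ on the lower block, and let $\xi$ be the eigenvalue of $z_0$ on it. Comparing supercuspidal supports gives
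\[
\rec^T(\widetilde\pi)^{ss}\cong\rec^T(\pi)^{ss}\oplus\bigl(\rec^T(\pi')\otimes|\cdot|^{-n}\bigr)^{ss}.
\]
The central character of $\pi$ takes the value $p^{|\lambda|}\xi$ at $p$. Therefore
\begin{equation}\label{eqdet}
\det\rec^T(\pi)(\gamma)=\xi\,p^{|\lambda|+[L:\Q_p]n(n-1)/2}=\xi\,p^{\mu_1+\dots+\mu_n}.
\end{equation}

By Lemma~\ref{Lhecke}(3), $\xi$ is a unit for some subquotient. So some $n$ of the $s_i$ have sum $\mu_1+\dots+\mu_n$. By \eqref{eqNH}, this forces $s_1+\dots+s_n=\mu_1+\dots+\mu_n$. The inequalities for $i=n\pm1$ then give $s_n\le\mu_n$ and $s_{n+1}\geq\mu_{n+1}$.

The gap between $s_n$ and $s_{n+1}$ is too large for the monodromy operator to cross. So the $(\varphi,N)$-module with descent data attached to $\widetilde r$ is a direct sum $D_1\oplus D_2$, where $D_1$ carries the $n$ smallest slopes. With the induced filtration, $t_H(D_1)\le t_N(D_1)$. On the other hand, $t_N(D_1)$ is the least value that $t_H$ can take on a submodule of rank $n$. Hence equality holds, $D_1$ is weakly admissible, and its filtration has the $n$ smallest jumps at every $\iota$. It corresponds to a subrepresentation $r\subset\widetilde r$ of weight $\lambda_v$.

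Define irreducible $\pi_1$ and $\pi_2$ by
\[
\rec^T(\pi_1)=\WD(D_1)^{F\text{-}ss},\qquad\rec^T(\pi_2)\otimes|\cdot|^{-n}=\WD(D_2)^{F\text{-}ss}.
\]
Put $\sigma_1=\pi_1|\det|^{n/2}$ and $\sigma_2=\pi_2|\det|^{-n/2}$. Because of the gap, no supercuspidal in the support of $\sigma_1$ equals one in the support of $\sigma_2$, even after twisting by $|\det|^{\pm1}$. So no segment of $\sigma_1$ is linked to a segment of $\sigma_2$, and the normalised induction $\sigma_2\times\sigma_1$ is irreducible \cite[Proposition 8.5]{Zel}. Its parameter is then the direct sum of those of $\sigma_1$ and $\sigma_2$, so it is $\widetilde\pi$.

By the geometric lemma \cite[2.12]{BZ}, one Jordan--H\"older factor of $\Pi$ is $\pi_2\otimes\pi_1$, and in every other factor the lower block involves part of the supercuspidal support of $\sigma_2$. For those other factors, \eqref{eqdet} gives $\val\xi>0$. Thus the part of $\Pi$ on which $z_0$ has unit eigenvalues is exactly $\pi_2\otimes\pi_1$.

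By Lemma~\ref{Lhecke}(3), $O$ embeds $Z$-linearly in $(S\otimes\pi_2\otimes\pi_1)^{M_0}$. Hence $Z$ acts on $O$ through its character $x$ on $\pi_1$, and $(r,x)$ is compatible. Finally, the formula for a de Rham character on $\Art_L(p)$ gives $\det r(\gamma)=p^{-(\mu_1+\dots+\mu_n)}\det\WD(r)(\gamma)$. This equals $x(z_0)$ by \eqref{eqdet}.
\end{proof}

\section{Local deformation rings}\label{secdef}

We recall the objects in Theorem~\ref{ThB}. The type $\sigma(\tau_v)$ is an irreducible representation of $\GL_n(\cO_L)$ with the following two properties, for irreducible $\pi$ (\cite[\S6]{SZ}, \cite[\S6.5]{BC}).
\begin{itemize}
\item If $\pi$ contains $\sigma(\tau_v)$, then $\rec^T(\pi)|_{I_L}\preceq\tau_v$.
\item If $\rec^T(\pi)|_{I_L}\cong\tau_v$, then $\pi$ contains $\sigma(\tau_v)$.
\end{itemize}
The ring $R_v$ is the reduced $\cO$-flat quotient of $R_v^\square$ given by the Zariski closure of the points $r$ that have weight $\lambda_v$ and satisfy $\WD(r)|_{I_L}\preceq\tau_v$. The map $\eta:\fz_{\Omega_v}\to R_v[1/p]$ of \cite{CEG} and \cite{Pyv} is characterised as follows: its value at a point $r$ is the character of $\fz_{\Omega_v}$ on the representation $\pi$ with $\rec^T(\pi)=\WD(r)^{F\text{-}ss}$.

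\begin{Lemma}\label{Lpoints}
Every point $r$ of $R_v$ has weight $\lambda_v$ and satisfies $\WD(r)|_{I_L}\preceq\tau_v$.
\end{Lemma}

\begin{proof}
By \cite[Theorems 2.5.5 and 2.7.6]{Kis}, the points of weight $\lambda_v$ with the given action of inertia on $\WD(r)$ form a closed subscheme of $\operatorname{Spec}R_v^\square[1/p]$. Over it, the $\WD(r)$ are the fibres of a vector bundle with a monodromy operator and an action of a finite quotient of inertia. The isotypic components are direct summands, and upper bounds for the ranks of powers of the monodromy operator on them are closed conditions.
\end{proof}

\begin{Def}\label{Dlift}
Fix a datum $(\lambda,S,\cV,Z)$. Let $B$ be an Artinian local $\cO$-algebra with residue field $k$, let $\rho:G_L\to\GL_n(B)$ be continuous, and let $\nu:Z\to B$ be an $\cO$-algebra map. We call $(\rho,\nu)$ \emph{liftable} if the following holds after a finite extension of $\cO$ (with $B$ and the datum extended accordingly). There are a finite flat reduced local $\cO$-algebra $C$, a continuous $\widetilde\rho:G_L\to\GL_n(C)$, and $\cO$-algebra maps $\widetilde\nu:Z\to C$ and $f:C\to B$, such that
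\begin{enumerate}
\item $f\widetilde\rho\cong\rho$ and $f\widetilde\nu=\nu$;
\item $(x\widetilde\rho,x\widetilde\nu)$ is compatible for every point $x$ of $C$.
\end{enumerate}
\end{Def}

The datum relevant to Theorem~\ref{ThB} is
\begin{equation}\label{eqdatum}
\begin{gathered}
\lambda=(\lambda_v,\lambda_{v^c}),\qquad S=\sigma(\tau_v)^\vee\otimes\sigma(\tau_{v^c})^\vee,\qquad\cV=\cV_v\otimes\cV_{v^c},\\
Z=\{z\in\fz: z\text{ preserves }\cV\}.
\end{gathered}
\end{equation}
Here $\fz_v^\circ$ is a direct factor of $Z$, and the action of $Z$ on cohomology factors through it.

Let $B$ be a complete local $\cO$-algebra with a map $\nu:Z\to B$ and a lift $\rho$ of $\rhob_\m|_{G_L}$, which we view as a map $\rho:R_v^\square\to B$. Define the \emph{obstruction ideal} $\mathfrak o(\rho,\nu)\subset B$ to be generated by
\begin{itemize}
\item the image of $\ker(R_v^\square\to R_v)$, and
\item the elements $\rho(y)-\nu(z)$, for all $z\in\fz_v^\circ$ and $y\in R_v^\square$ such that $y$ has image $\eta(z)$ in $R_v[1/p]$.
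\end{itemize}
Its formation commutes with base change in $B$. The assertion of Theorem~\ref{ThB} at $v$ is that it vanishes for $B=A/I$.

\begin{Lemma}\label{Lcrit}
If $(\rho,\nu)$ is liftable for the datum \eqref{eqdatum}, then $\mathfrak o(\rho,\nu)=0$.
\end{Lemma}

\begin{proof}
By faithful flatness, we may check this after the extension of scalars in Definition~\ref{Dlift}.

We first arrange that $f$ is surjective. Each element of $B$ is a root of a monic polynomial $Q\in\cO[X]$. Since a power of $\varpi$ kills $B$, we may perturb $Q$ to make its discriminant non-zero. Replace $C$ by the local factor of $C[X]/(Q)$ that maps to $B$, and repeat for each element of $B$. The new ring is finite flat and reduced, and its points restrict to points of $C$.

We can now conjugate $\widetilde\rho$ so that $f\widetilde\rho=\rho$. It then suffices to show that $\mathfrak o(\widetilde\rho,\widetilde\nu)=0$ in $C$, and this can be tested at points. A compatible pair $(r,x)$ has $\WD(r)|_{I_L}\preceq\tau_v$, by the first property of $\sigma(\tau_v)$. So $r$ is a point of $R_v$. The value of $\eta(z)$ at $r$ is $x(z)$, by the characterisation of $\eta$.
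\end{proof}

\section{Proof of Theorem~\ref{ThB}}\label{secproof}

Fix a datum $(\lambda,S,\cV,Z)$ and an integer $m\ge1$. Fix also a finite set of primes $\Sigma$ containing $p$ and the primes ramified in $F$, and put $\T_Z=\T^\Sigma\otimes_{\cO}Z$. Let $\m\subset\T_Z$ be a maximal ideal with residue field $k$, which is non-Eisenstein with associated representation $\rhob$. Let $\tm\subset\widetilde\T^\Sigma$ be its preimage under $\mathcal S$.

Below, $a$ is a sufficiently divisible positive integer whose set of prime factors is $\Sigma$. Let $K(a)\subset\GL_n(\widehat\cO_F)$ be the group of elements that are congruent to $1$ modulo $a$ at all places other than $v$ and $v^c$. We study the finite $\T_Z$-modules
\[
H_q=H^q(X_{K(a)},\cV/\varpi^m)_\m\qquad(0\le q\le d-1).
\]
Put
\[
d'=n^2\sum_{\bar w\mid p,\ \bar w\ne\bar v}[F^+_{\bar w}:\Q_p].
\]
Hypothesis (1) of Theorem~\ref{ThB} says that $d'\geq d/2$.

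In \S\S\ref{secshift}--\ref{secmiddle} we assume that \eqref{eqgap} holds, that $\rhob\oplus\rhob'$ is decomposed generic, and that $d-d'\le q\le d-1$.

\subsection{Degree shifting}\label{secshift}
Let $\tK\subset\tG(\widehat\cO_{F^+})$ be the group of elements that lie in $J$ at $\bar v$ and are congruent to $1$ modulo $a$ elsewhere. Then $\tK\cap P(\A^\infty_{F^+})=K(a)\ltimes K_U$, where $K_U=\tK\cap U(\A^\infty_{F^+})$.

Let $W'$ be a lattice, stable under the integral points, in an irreducible algebraic representation of $\prod_{\bar w\mid p,\,\bar w\neq\bar v}\tG(F^+_{\bar w})$. This representation will be chosen in \S\ref{secmiddle}, independently of $a$. Put $\cW=W\otimes W'$, with $W$ as in \S\ref{secW}. Since $a$ is sufficiently divisible, $\tK$ acts trivially on $W'/\varpi^m$. A primitive vector of $W'$ therefore makes $\cV/\varpi^m$ a direct summand of $\cW/\varpi^m$.

We call a map between cohomology groups of $\tG$ and of $G$ \emph{equivariant} if it matches $\phi\in\widetilde\T^\Sigma$ with $\mathcal S(\phi)$, and $\widetilde z$ with $z$ for all $z\in Z^+$.

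We may assume that $p^m\mid a$. Taking the upper right block of $a^{-1}(g_{\bar w}-1)$, at each $p$-adic $\bar w\ne\bar v$, then defines a surjective homomorphism
\[
\tK\longrightarrow\prod_{\bar w\mid p,\ \bar w\ne\bar v}M_n(\cO_{F_w}/p^m)\cong(\Z/p^m)^{d'}.
\]
Let $\tK'$ be its kernel. Write $\tX=\tX_{\tK}$ and $\tX'=\tX_{\tK'}$, and write $\partial$ and $\partial'$ for their Borel--Serre boundaries. The coordinates of the homomorphism give classes $\xi_1,\dots,\xi_{d'}\in H^1(-,\cO/\varpi^m)$ on the compactification of $\tX$. They vanish on the compactification of $\tX'$.

\begin{Lemma}\label{Lbdry}
There is an equivariant injection $\theta:H_q\to H^d(\partial,\cW/\varpi^m)_{\tm}$ whose image pulls back to zero on $\partial'$.
\end{Lemma}

\begin{proof}
Let $X^P$ be the Borel--Serre face of $P$. The Siegel stratum $P(F^+)\backslash X^P\times\tG(\A_{F^+}^\infty)/\tK$ is open in $\partial$. The double coset $P(\A^\infty_{F^+})\tK$ defines an open and closed subset
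\[
Y=P(F^+)\backslash X^P\times P(\A_{F^+}^\infty)/(K(a)\ltimes K_U)
\]
of this stratum. The projection $\pr:Y\to X_{K(a)}$ is a bundle of compact tori of dimension $d$. By Theorem~\ref{ThGL}(2), we may regard $y\in H_q$ as a compactly supported class. Writing $j_!$ for extension by zero from $Y$ to $\partial$, we define
\[
\theta(y)=\xi_1\cup\dots\cup\xi_{d-q}\cup j_!\pr^*y .
\]
This makes sense because $d-q\le d'$. It vanishes on $\partial'$ because $d-q\geq1$.

\emph{Equivariance.} The $\xi_i$ come from the $p$-adic places other than $\bar v$, so cup product with them commutes with our Hecke operators. It remains to treat $j_!\pr^*$. If $f_0$ is a cochain representing $y$, then $j_!\pr^*y$ is represented on the Siegel stratum by the cochain $f$ that is supported on $P(\A_{F^+}^\infty)\tK$ and equals the pullback of $f_0$ on $P(\A^\infty_{F^+})$.

Outside $\Sigma$, the Iwasawa decomposition lets us choose the representatives $h$ in \eqref{eqhecke} in $P$. Collecting them according to their image in $G$ produces $\mathcal S(\phi)$.

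At $\bar v$, the support of $f$ is $P(L)J=P(L)\Ub_a$. Let $h\in M^+$ and $u\in\Ub_a$. If $guh\in P(L)\Ub_a$, then
\[
g\in P(L)\cdot h\Ub_ah^{-1}\cdot u^{-1}\subset P(L)\Ub_a .
\]
So $\widetilde zf$ is again supported on $P(\A_{F^+}^\infty)\tK$. For $g\in P(L)$, we have $guh\in P(L)\Ub_a$ if and only if $u\in h\Ub_ah^{-1}$. Hence, for $g\in P(\A^\infty_{F^+})$, only the terms with $u=1$ survive in \eqref{eqztilde}. As $f(gh)$ takes values in $\cV/\varpi^m$, they give
\[
(\widetilde zf)(g)=\sum_{h\in M^+/M_0}\bigl(V(h)\otimes\phi_z(h)\bigr)f(gh),
\]
which is the pullback of $zf_0$. So $\theta$ is equivariant, and in particular it lands in the localisation at $\tm$.

\emph{Injectivity.} Restrict to $Y$ and project to the summand $\cV/\varpi^m$. This sends $\theta(y)$ to $\xi_1\cdots\xi_{d-q}\pr^*y\in H^d(Y,\cV/\varpi^m)$. For $i\ge0$, let $Y_i\to Y$ be the covering obtained by replacing the component $U_a$ of $K_U$ at $\bar v$ by $U_{p^ia}$. It is again a torus bundle over $X_{K(a)}$. By strong approximation for $U$, the first cohomology of a fibre, with coefficients in $\cO/\varpi^m$, is
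\[
\Hom(U_{p^ia},\cO/\varpi^m)\ \oplus\ \Hom\Bigl(\prod_{\bar w\mid p,\ \bar w\neq\bar v}K_{U,\bar w},\ \cO/\varpi^m\Bigr).
\]
The first summand dies on passing from $i$ to $i+m$, and the $\xi_j$ restrict to a basis of the second. So, in the colimit over $i$, the cohomology of each fibre is the exterior algebra on the $\xi_j$. The Leray--Hirsch argument, applied to the colimit of the Leray spectral sequences, gives
\[
\varinjlim_iH^*(Y_i,\cV/\varpi^m)=\bigoplus_{j_1<\dots<j_s}\xi_{j_1}\cdots\xi_{j_s}\cdot H^*(X_{K(a)},\cV/\varpi^m),
\]
each summand being a copy of $H^*(X_{K(a)},\cV/\varpi^m)$. Thus $\theta(y)=0$ implies $y=0$.
\end{proof}

\begin{Prop}[Degree shifting]\label{Pshift}
The module $H^d(\tX',\cW)_{\tm}$ is $\cO$-torsion free. It has a submodule $\Lambda$, stable under $\widetilde\T^\Sigma$ and the $\widetilde z$, with an equivariant surjection $\Lambda\to H_q$.
\end{Prop}

\begin{proof}
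All groups in this proof are localised at $\tm$. Theorem~\ref{ThCS} has the following consequences.
\begin{enumerate}
\item[(a)] The map $H^d(\tX,\cW/\varpi^m)\to H^d(\partial,\cW/\varpi^m)$ is surjective, since $H_c^{d+1}$ vanishes.
\item[(b)] The map $H^d(\tX,\cW/\varpi^m)\to H^d(\tX',\cW/\varpi^m)$ is injective, by Hochschild--Serre, since $\tX'$ has no cohomology below degree $d$.
\item[(c)] The map $H_c^d(\tX',\cW)\to H^d_c(\tX',\cW/\varpi^m)$ is surjective, since $H_c^{d+1}(\tX',\cW)=0$ by Nakayama's lemma.
\item[(d)] The module $H^d(\tX',\cW)$ is torsion free, since $H^{d-1}(\tX',\cW/\varpi)=0$.
\end{enumerate}
Let $\Lambda$ be the set of $x\in H^d(\tX',\cW)$ whose reduction modulo $\varpi^m$ is the pullback of a class $x_0\in H^d(\tX,\cW/\varpi^m)$ with $x_0|_\partial\in\theta(H_q)$. By (b), $x_0$ is determined by $x$. So $x\mapsto\theta^{-1}(x_0|_\partial)$ is a well-defined equivariant map $\Lambda\to H_q$.

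Given $y\in H_q$, use (a) to extend $\theta(y)$ to a class $x_0$. By Lemma~\ref{Lbdry}, the pullback of $x_0$ vanishes on $\partial'$, so it comes from $H^d_c(\tX',\cW/\varpi^m)$. By (c), it is the reduction of some $x\in H^d(\tX',\cW)$. Then $x$ lies in $\Lambda$ and maps to $y$.
\end{proof}

\subsection{Middle degree cohomology}\label{secmiddle}
We now choose $W'$. For $\mu\in\Z^{2n}$, let $\Delta(\mu)$ be the finite set of numbers
\[
\sum_{i\in I_1}(\mu_i-i)-\sum_{i\in I_2}(\mu_i-i),
\]
where $I_1,I_2\subset\{1,\dots,2n\}$ are disjoint, non-empty and of equal size. Pick embeddings $\iota_1$ and $\iota_0$ of $F^+$, with $\iota_1$ inducing $\bar v$ and $\iota_0$ inducing another $p$-adic place. Extend $\widetilde\lambda$ to all embeddings by taking $\widetilde\lambda_{\iota_0}$ to be a large positive multiple of $(2^{2n},\dots,4,2)$, and taking $0$ at the remaining ones. Distinct sets of powers of $2$ have distinct sums, so for a large multiple we have
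\[
\Delta(\widetilde\lambda_{\iota_0})\cap\Delta(\widetilde\lambda_{\iota_1})=\emptyset .
\]
Let $W'$ be a lattice in the representation with this highest weight away from $\bar v$.

\begin{Lemma}\label{Lcusp}
The space $H^d(\tX',\cW)\otimes_{\cO}\Qpb$ is Hecke-equivariantly a direct sum of spaces $(S\otimes\widetilde\pi^\infty)^{\tK'}$, with $\widetilde\pi$ as in Theorem~\ref{ThU}. The operator $\widetilde z$ acts as in Lemma~\ref{Lhecke}(3).
\end{Lemma}

\begin{proof}
By Franke's theorem \cite{Fra}, cohomology with coefficients in $V_{\widetilde\lambda}$ is the $(\mathfrak g,K_\infty)$-cohomology of the space of automorphic forms with the generalised infinitesimal character of $V_{\widetilde\lambda}^\vee$. It suffices to show that all these forms are cuspidal.

Suppose that one of them has a non-zero constant term along a maximal parabolic. The Levi subgroup has a factor $\operatorname{Res}_{F/F^+}\GL_j$ with $1\le j\le n$. Its centre acts on the normalised constant terms, and some Hecke character $\omega$ of $F$ is an eigenvalue for this action. At the infinite place corresponding to $\iota$, a positive real number $y$ in this centre maps to a conjugate of $\operatorname{diag}(y1_j,1_{2n-2j},y^{-1}1_j)$. By the Harish-Chandra homomorphism, $\omega(y)=y^{e_\iota}$ for some $e_\iota\in\Delta(\widetilde\lambda_\iota)$. But $|\omega|$ is a power of the id\`ele norm, so $e_\iota$ is independent of $\iota$. This contradicts the choice of $\widetilde\lambda_{\iota_0}$.
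\end{proof}

\begin{Prop}\label{Pmiddle}
Suppose that $H_q\neq0$. There are a finite flat reduced local $\cO$-algebra $C$, which is a quotient of $\widetilde\T^\Sigma\otimes Z$, and a map $C\to\T_Z/\operatorname{Ann}(H_q)$ induced by $\mathcal S\otimes\mathrm{id}$. For each point $x$ of $C$ there is a continuous $\widetilde r_x:G_{F,\Sigma}\to\GL_{2n}(\Qpb)$ such that
\begin{enumerate}
\item $\widetilde r_x(\Frob_w)$ has characteristic polynomial $x(\widetilde P_w)$ for all $w$ outside $\Sigma$;
\item $\widetilde r_x|_{G_L}$ has an $n$-dimensional subrepresentation $r_x$ such that $(r_x,x|_Z)$ is compatible and $\det r_x(\gamma)=x(z_0)$.
\end{enumerate}
\end{Prop}

\begin{proof}
The module $\Lambda$ of Proposition~\ref{Pshift} is finite free over $\cO$. By Lemmas~\ref{Lcusp} and~\ref{Lhecke}(3), it is a module over the commutative ring $\widetilde\T^\Sigma\otimes Z^+$. Let $\Lambda^\circ$ be its localisation at the preimage of $\m$. This is a direct summand of $\Lambda$, and it still surjects onto $H_q$.

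Let $C$ be the image of $\widetilde\T^\Sigma\otimes Z^+$ in $\End_{\cO}(\Lambda^\circ)$. Since $z_0\notin\m$, the element $z_0$ is a unit of the local ring $C$. So $C$ is a quotient of $\widetilde\T^\Sigma\otimes Z$, and the surjection onto $H_q$ gives the required map.

In the decomposition of Lemma~\ref{Lcusp}, the space $\Lambda^\circ\otimes\Qpb$ lies in the part where $\widetilde z_0$ has unit eigenvalues. By Theorem~\ref{ThU} and Proposition~\ref{Pord}, the ring $\widetilde\T^\Sigma\otimes Z$ acts on that part of each summand through a character satisfying (1) and (2). Hence $C$ is reduced, and each of its points is one of these characters.
\end{proof}

\subsection{The end of the proof}
It remains to cut out the $n$-dimensional local representation integrally.

\begin{Lemma}\label{Lextract}
Let $f:C\to B$ be a map of local $\cO$-algebras with residue field $k$, where $C$ is finite flat and reduced and $B$ is Artinian. Let $\rho_1,\rho_2:G_{F,\Sigma}\to\GL_n(B)$ be continuous, with $\rhob_1$ absolutely irreducible. Let $\widetilde r=(\widetilde r_x)$ be a family of continuous $2n$-dimensional representations of $G_{F,\Sigma}$, indexed by the points of $C$. Assume that
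\begin{enumerate}
\item the characteristic polynomials of $\widetilde r$ lie in $C[X]$ and map to those of $\rho_1\oplus\rho_2$;
\item $\rhob_1(\gamma)$ and $\rhob_2(\gamma)$ have no common eigenvalue;
\item each $\widetilde r_x|_{G_L}$ has an $n$-dimensional subrepresentation $r_x$ such that the eigenvalues of $r_x(\gamma)$ reduce to those of $\rhob_1(\gamma)$.
\end{enumerate}
Then there is a continuous $\widetilde\rho:G_L\to\GL_n(C)$ with $f\widetilde\rho\cong\rho_1|_{G_L}$ and $x\widetilde\rho\cong r_x$ for all $x$.
\end{Lemma}

\begin{proof}
By (2) and Hensel's lemma, the characteristic polynomial of $\widetilde r(\gamma)$ factors in $C[X]$ as $Q_1Q_2$, where $Q_1$ and $Q_2$ are coprime and $Q_i$ lifts the characteristic polynomial of $\rho_i(\gamma)$. Choose a polynomial over $C$ that is $1$ modulo $Q_1$ and $0$ modulo $Q_2$, and let $e\in C[G_{F,\Sigma}]$ be its value at $\gamma$. Then $\rho_1(e)=1$ and $\rho_2(e)=0$. By (3), $\widetilde r_x(e)$ is a projector onto $r_x$.

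Put $\mathcal E=e\,C[G_{F,\Sigma}]\,e$. For $b\in\mathcal E$, the trace $\tr\widetilde r(b)$ lies in $C$ and maps to $\tr\rho_1(b)$. By Burnside's theorem, we can choose $b_1,\dots,b_{n^2}\in\mathcal E$ such that the $\rhob_1(b_i)$ form a basis of $M_n(k)$. The Gram matrix $(\tr\widetilde r(b_ib_j))$ is then invertible over $C$. So the $\widetilde r_x(b_i)$ form a basis of $\End(r_x)$ for every $x$.

For $b\in\mathcal E$, the coordinates of $\widetilde r(b)$ in this basis are obtained from the traces $\tr\widetilde r(bb_i)$ by inverting the Gram matrix. They therefore lie in $C$, and they map to the coordinates of $\rho_1(b)$ in the basis $\rho_1(b_i)$. Thus $\mathcal M=\widetilde r(\mathcal E)$ is a $C$-algebra, free of rank $n^2$, with
\[
\mathcal M\otimes_{C,x}\Qpb=\End(r_x),\qquad\mathcal M\otimes_{C,f}B\xrightarrow[\ \rho_1\ ]{\sim}M_n(B).
\]
In particular, $\mathcal M$ is an Azumaya algebra over the complete local ring $C$, split modulo the maximal ideal. So $\mathcal M\cong M_n(C)$.

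For $g\in G_L$ put $\widetilde\rho(g)=\widetilde r(ege)\in\mathcal M$. This is multiplicative because $G_L$ preserves each $r_x$, and it is continuous because its coordinates are given by traces. By the Skolem--Noether theorem, it has the required specialisations.
\end{proof}

We now drop the assumptions made in \S\S\ref{secshift}--\ref{secmiddle}.

\begin{Prop}\label{Pmain}
Suppose that $\rhob$ is decomposed generic at a prime $\ell$, and that $\Sigma$ contains a prime $\ell'\notin\{p,\ell\}$. Then the following holds for all sufficiently divisible $a$ and all $0\le q\le d-1$.

Let $B$ be an Artinian local $\T_Z$-algebra with residue field $\T_Z/\m$, killed by $\operatorname{Ann}(H_q)$, and let $\rho:G_{F,\Sigma}\to\GL_n(B)$ be an associated lift of $\rhob$. Then the pair $(\rho|_{G_L},Z\to B)$ is liftable.
\end{Prop}

\begin{proof}
\emph{Step 1: duality.} For $z\in\fz$, let $z^\vee$ be the element that acts on contragredients by the transpose of $z$. Then $(\phi_z)^\vee=\phi_{z^\vee}$, so $(-w_0\lambda,S^\vee,\cV^\vee,Z^\vee)$ is a datum. The map $\phi\mapsto\phi^\vee$ identifies $\T_Z$ with $\T_{Z^\vee}$. By Poincar\'e duality and Theorem~\ref{ThGL}(2), it identifies the annihilator of $H_q$ with the annihilator of the module $H_{d-1-q}$ for the dual datum.

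The representation associated with $B$ as a $\T_{Z^\vee}$-algebra is $\rho^\vee\epsilon^{1-n}$, whose reduction is again irreducible and decomposed generic at $\ell$. Since $\rec^T(\pi^\vee)=\rec^T(\pi)^\vee|\cdot|^{1-n}$, the operation $r\mapsto r^\vee\epsilon^{1-n}$ matches compatible pairs for the two data. It therefore matches liftable pairs. So we may assume that $q\ge(d-1)/2$. As $d'$ is an integer and $d'\geq d/2$, this gives $d-q\le d'$.

\emph{Step 2: twisting.} Let $\chi=\psi\epsilon^b$, where $b\in\Z$ and $\psi$ is a finite order character of the Galois group of the cyclotomic $\Z_{\ell'}$-extension of $\Q$. Enlarge $\cO$ to contain the values of $\psi$, and restrict $\chi$ to $G_F$. We also view $\chi$ as a character of $F^\times\backslash\A_F^{\infty,\times}$. On $F_v^\times$ and $F_{v^c}^\times$ it is the product of the $b$th power of the norm to $\Q_p$ and an unramified character. For sufficiently divisible $a$, the character $\chi\circ\det$ is trivial modulo $\varpi^m$ on the components of $K(a)$ away from $\bar v$.

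Multiplying cochains by $\chi(\det g)$ then identifies cohomology with coefficients in $\cV/\varpi^m$ with cohomology with coefficients in $(\cV\otimes\chi^{-1}\circ\det)/\varpi^m$. By \eqref{eqhecke}, it carries the operator $\phi$ to $(\chi^{-1}\circ\det)\phi$. We obtain a new datum, with weight $\lambda-b$ and the same $S$. Its ring $Z$ is the twist of the old one by the unramified character above. The associated representation becomes $\rho\otimes\chi$, and $\rho'$ becomes $\rho'\otimes\chi^{-1}$. The image of $z_0$ in $B$ is multiplied by $\chi(\gamma)^n$. The operation $r\mapsto r\otimes\chi$ matches compatible pairs, so we are free to twist.

Let $\alpha_1,\dots,\alpha_n$ and $\beta_1,\dots,\beta_n$ be the eigenvalues of $\rhob(\gamma)$ and $\rhob'(\gamma)$, and let $\bar z_0\in k^\times$ be the image of $z_0$. We claim that, after twisting, \eqref{eqgap} holds and
\begin{enumerate}
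\item[(i)] $\rhob\oplus\rhob'$ is decomposed generic;
\item[(ii)] $\alpha_i\neq\beta_j$ for all $i,j$;
\item[(iii)] $\bar z_0$ is not the product of $n$ terms of the list $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n$ that include some $\beta_j$.
\end{enumerate}
First twist by $\epsilon^b$, with $b$ large, to get \eqref{eqgap}. Then twist by $\psi$, and put $\zeta=\overline\psi(\gamma)$. This multiplies each $\alpha_i$ by $\zeta$, each $\beta_j$ by $\zeta^{-1}$, and $\bar z_0$ by $\zeta^n$. A product as in (iii) involving $j\geq1$ of the $\beta$'s is multiplied by $\zeta^{n-2j}$. So (ii) and (iii) exclude only finitely many values of $\zeta$.

Both $\rhob$ and $\rhob'$ are decomposed generic at $\ell$. The ratio of an eigenvalue of Frobenius above $\ell$ on $\rhob$ to one on $\rhob'$ is multiplied by $\overline\psi(\Frob_\ell)^2$. So (i) excludes only finitely many values of $\overline\psi(\Frob_\ell)$.

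Finally, $p$ and $\ell$ have infinite order in $\Z_{\ell'}^\times$, and $\ell'\neq p$. Hence the orders of $\zeta=\overline\psi(\Frob_p)^{[L:\Q_p]}$ and of $\overline\psi(\Frob_\ell)$ tend to infinity with the order of $\psi$. This proves the claim. The choice of $\chi$ does not depend on $a$.

\emph{Step 3: the lift.} The assumptions of \S\S\ref{secshift}--\ref{secmiddle} now hold, and $H_q\ne0$ because $B\neq0$. Proposition~\ref{Pmiddle} gives a map $f:C\to B$ of $Z$-algebras and representations $\widetilde r_x$. We apply Lemma~\ref{Lextract} with $\rho_1=\rho$ and $\rho_2=\rho'$.

Its hypothesis (1) holds at Frobenius elements by \S\ref{sechecke}, and hence everywhere by Chebotarev's theorem. Hypothesis (2) is (ii). For hypothesis (3), the eigenvalues of $r_x(\gamma)$ reduce to $n$ terms of the list in (iii). Their product is $\bar z_0$, because $\det r_x(\gamma)=x(z_0)$. By (iii), these terms are $\alpha_1,\dots,\alpha_n$. The representation $\widetilde\rho$ given by the lemma, together with the map $Z\to C$, is the required lift.
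\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThB}]
We return to the notation of the introduction, and put $H=H^*(X_K,\cV_{\lambda,\tau})_\m$. Cohomology is concentrated in degrees $0,\dots,d-1$. So an ideal of $A$ that kills $H$ has vanishing $d$th power \cite[Lemma 2.5]{KT}.

We first obtain the Galois representation. Shrink $K$ at $p$ to a normal subgroup $K'$ that acts trivially on all the $\sigma(\tau_w)$. Let $\mathfrak b$ be the ideal given by Theorem~\ref{ThGL}(1) at level $K'$. By Hochschild--Serre, $\mathfrak b^{dN_0}$ kills $H$. So $I_0=\mathfrak bA$ satisfies $I_0^{N_1}=0$, where $N_1=d^2N_0$, and $A/I_0$ carries an associated lift $\rho_\m$ of $\rhob_\m$.

Take the datum \eqref{eqdatum}. Let $I_v\subset A$ be the preimage of the obstruction ideal of the pair $(\rho_\m|_{G_L},Z\to A/I_0)$. We shall bound its order of nilpotence.

Choose $\Sigma$ as in Proposition~\ref{Pmain}, containing all primes below $T$, and pull $\m$ back to $\T_Z$. Fix $m\ge1$. Choose $a$ so divisible that Proposition~\ref{Pmain} applies, that $K(a)\subset K$, and that $K(a)$ acts trivially on $\cV_w/\varpi^m$ for all $p$-adic $w\nmid\bar v$. Put $\mathfrak a_q=\operatorname{Ann}_{\T_Z}(H_q)$.

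If the ring $A/(I_0+\mathfrak a_qA)$ is non-zero, then Proposition~\ref{Pmain} and Lemma~\ref{Lcrit} apply to it. So in all cases
\[
I_v\subset I_0+\mathfrak a_qA\qquad(0\le q\le d-1).
\]
Multiplying these inclusions, and using $I_0^{N_1}=0$, we get $I_v^{dN_1}\subset\mathfrak a_0\cdots\mathfrak a_{d-1}A$.

The group $K(a)$ is normal in $K$, and over it $\cV_{\lambda,\tau}/\varpi^m$ is a direct sum of copies of $\cV/\varpi^m$. So $\mathfrak a_q$ kills the $q$th row of the localised Hochschild--Serre spectral sequence for $K/K(a)$. Hence $\mathfrak a_0\cdots\mathfrak a_{d-1}$ kills $H^*(X_K,\cV_{\lambda,\tau}/\varpi^m)_\m$, which contains $H/\varpi^m$. Therefore $I_v^{dN_1}H\subset\varpi^mH$. The ideal $I_v$ does not depend on $m$, so $I_v^{dN_1}H=0$, and $I_v^{d^2N_1}=0$.

The same argument applies with $v^c$ in place of $v$. The theorem holds with $I=I_v+I_{v^c}$ and $N=2d^4N_0$.
\end{proof}

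\begin{proof}[Proof of Theorem~\ref{ThA}]
For $n=1$ this is class field theory, so let $n\ge2$. Let $\ell$ be a prime at which $\overline{r_t(\pi)}$ is decomposed generic. Choose an imaginary quadratic field $F_0$ and a real quadratic field $F_1$, in both of which $p$ and $\ell$ split. We can require each to be ramified at a prime that is unramified both in the other and in the extension of $F$ cut out by $\overline{r_t(\pi)}$.

Over the CM field $F'=FF_0F_1$, the residual representation is still irreducible and decomposed generic. The place $v$ splits completely in $F'$. Since $p$ splits in $F_1$, every $p$-adic place of $F'^+$ satisfies hypothesis (1) of Theorem~\ref{ThB}. The base change of $\pi$ to $F'$ \cite{ArC} is regular algebraic, and it is cuspidal because $r_t(\pi)|_{G_{F'}}$ is irreducible. So we may replace $F$ by $F'$.

For $w\mid p$, let $\tau_w=\rec^T(t^{-1}\pi_w)|_{I_{F_w}}$, so that $t^{-1}\pi_w$ contains $\sigma(\tau_w)$. Let $T$ be the set of places above a large finite set of primes, and take $K$ small enough at the places of $T$ not above $p$. Regular algebraic cuspidal representations contribute to cohomology \cite[Theorem 2.4.10]{ACC}. So the non-zero space
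\[
\Bigl(\bigotimes_{w\mid p}\sigma(\tau_w)^\vee\otimes t^{-1}\pi^\infty\Bigr)^K
\]
embeds Hecke-equivariantly in $H^*(X_K,\cV_{\lambda,\tau})\otimes\Qpb$. After enlarging $E$, this gives a point $x$ of a ring $A$ as in Theorem~\ref{ThB}. The point kills the nilpotent ideal $I$, and $x\rho_\m\cong r_t(\pi)$ by Chebotarev's theorem.

By Theorem~\ref{ThB}, $r=r_t(\pi)|_{G_{F_v}}$ is a point of $R_v$. Lemma~\ref{Lpoints} gives its weight and the relation $\preceq$. Every element of $\fz_{\Omega_v}$ has a $p$-power multiple that lies in $\fz_v^\circ\cap\eta^{-1}(R_v)$. So $\fz_{\Omega_v}$ acts by the same character on $t^{-1}\pi_v$ and on the representation with parameter $\WD(r)^{F\text{-}ss}$. These two representations therefore have the same supercuspidal support, which gives the isomorphism of semisimplifications.
\end{proof}

\end{document}
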